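\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in
\advance\evensidemargin by -.6in

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathbb{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Bq}{\mathcal{B}_q}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\w}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Completions of Crystal Bases in Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jakeli\'c introduced completions of crystal bases for $U_q(\mathfrak{sl}_2)$, parallel to Enright's completions of modules, and left the higher rank case open. We treat all modules with a finite Verma flag over the quantum group of a symmetrizable Kac--Moody algebra. We determine which crystal bases can be completed with respect to a simple root, classify the completed lattices, and show that each is determined by its module structure over Kashiwara's algebra. A module has a completable crystal basis if and only if its Enright completion has a Verma flag. We prove the braid relations for standard completions, and hence for all Verma modules. Examples for $\mathfrak{sl}_3$ show that completions cannot always be iterated, and that the braid relations fail for general completions.
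\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the behavior of crystal bases under Enright's completion functors, for quantum groups of any rank.

Kashiwara \cite{K1} constructed two kinds of crystal bases: those of integrable $U_q(\g)$-modules, and those of modules over an algebra $\Bq$ which acts on $U_q^-(\g)$. The second kind applies to every module with a Verma flag, once a $\Bq$-structure has been chosen on it.

The functor $C_i$ of Enright \cite{E} enlarges a $U^-$-torsion free module $M$ so that $C_i(M)/M$ is integrable for the $i$-th copy of $\mathfrak{sl}_2$. Deodhar \cite{D} described $C_i$ by localization and proved Enright's conjecture that these functors satisfy the braid relations. The quantum version is due to Zou (see \cite[1.3, 4.1]{J2}), and a Kac--Moody version is used in \cite{KT}.

The two theories were connected by Jakeli\'c \cite{J2}. She asks that a completion $\w L$ of a crystal lattice $L$ meet $M$ inside $L$ and project to a crystal lattice of $C_i(M)/M$, and she adds a normalization. Her main theorem \cite[Theorem 3.6]{J2} concerns $\g=\mathfrak{sl}_2$, and crystal bases adapted to a decomposition of $M$ into indecomposable modules. It states that these have completions, with a unique completed lattice of the same kind. The extension to higher rank is left open there, and we know of no later work on it.

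We allow any symmetrizable Kac--Moody algebra, any module $M$ with a finite Verma flag, and any graded $\Bq$-structure and crystal basis. We keep Jakeli\'c's two main axioms and replace her normalization by maximality. A change is needed: her normalization cannot be met for a Verma module over $\mathfrak{sl}_3$, and as stated it does not give uniqueness for all decomposable modules over $\mathfrak{sl}_2$ (Remark \ref{def}). The completions she constructs are completions in our sense.

A $\Bq$-structure amounts to a graded space $V$ of free generators of $M$ over $U_q^-(\g)$, which we call a frame. Our main result, Theorem \ref{main}, says that the completed lattices of a crystal basis with frame $V$ correspond bijectively to the frames of $C_i(M)$ that lie in $\mathbb Q(q)[f_i^{-1}]V$. It also gives a formula for each of them and a necessary and sufficient condition for their existence. In rank one the condition is empty, so every crystal basis can be completed. In any rank, $M$ has a completable crystal basis exactly when $C_i(M)$ has a Verma flag, that is, exactly when $C_i(M)$ has any crystal basis at all (Theorem \ref{exist}). One can then find a completion of a diagonal form, which we call standard. In finite type this covers all projective and tilting modules.

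It is then natural to ask for the analogue of Enright's conjecture: can one complete along every reduced word, and is the outcome independent of the word? Both statements hold for all Verma modules (Theorem \ref{verma}). The second holds for standard completions of any module, provided the final frames agree (Theorem \ref{braid}). The first holds for tensor products of Verma modules with finite-dimensional modules (Theorem \ref{tensor}). In general both are false, already for $\mathfrak{sl}_3$.

Section 1 collects the facts we quote. In Section 2 we describe crystal bases by frames and prove a boundedness criterion, which is what reduces the problem to rank one. Section 3 contains the existence and uniqueness theorems. Successive completions are studied in Section 4, and the counterexamples are in Section 5.

\section{Preliminaries}

\subsection{}\label{notation}
Let $\g$ be a symmetrizable Kac--Moody algebra with Cartan matrix $(a_{jk})_{j,k\in I}$, linearly independent simple roots $\alpha_j$, coroots $h_j$ and Weyl group $W$. The weight lattice $P$ is assumed to contain fundamental weights, and $\rho$ is their sum. Put $\kk=\mathbb Q(q)$, and let $\A$ be the ring of functions in $\kk$ regular at $q=0$.

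Let $U=U_q(\g)$, with the usual elements $e_j,f_j,t_j$, parameters $q_j=q^{d_j}$ and subalgebras $U^\pm$. Tensor products are formed with
\[
\Delta e_j=e_j\otimes t_j^{-1}+1\otimes e_j,\qquad \Delta f_j=f_j\otimes 1+t_j\otimes f_j .
\]
All modules, lattices and bases are graded by $P$. We write $M(\mu)$ for a Verma module. For $\lambda$ dominant, $V(\lambda)=U^-u_\lambda$ is the integrable highest weight module.

When an index $i$ is fixed we abbreviate $e_i,f_i,t_i$ to $e,f,t$, and $U_i$ is the subalgebra generated by $e,f,t^{\pm1}$. The \emph{degree} of a vector of weight $\nu$ is $\nu(h_i)$. For $m\in\mathbb Z$, the subscripts $m$ and $>m$ refer to degrees. We often use
\begin{equation}\label{binom}
f^{(r)}f^{(k)}=\qb{r+k}{k}_i f^{(r+k)},\qquad \qb{r+k}{k}_i\in q_i^{-rk}(1+q\A).
\end{equation}
In an integrable $U_i$-module, a vector of degree $m\ge0$ is killed by $e$ if and only if it is killed by $f^{m+1}$.

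\subsection{}\label{enright}
The powers of $f$ form an Ore set in $U^-$ and in $U$, and the powers of $e$ form one in $U$. Let $M$ be a $U^-$-torsion free module on which every $e_j$ is locally nilpotent, and let $D_i(M)=M[f^{-1}]$ be its localization. Following \cite{D}, the completion of $M$ is the $U$-submodule
\[
C_i(M)=\{y\in D_i(M)\mid e^ky=0\text{ for some }k\}.
\]
It is again a module of this kind, and $C_i(M)/M$ is $U_i$-integrable. The construction is additive and uses only the $U_i$-structure. We call $M$ \emph{$i$-complete} if $C_i(M)=M$.

For $\mathfrak{sl}_2$ and $n\ge-1$, the module $M(n)$ is complete and is the completion of $M(-n-2)$. Enright's module $T(n)$, $n\geq 0$, is also complete. It is free over $\kk[f]$ on vectors $v,z$ of degrees $n,-n-2$, with $ev=0$ and $ez=f^nv$ (see \cite{J1}).

\begin{lem}
Let $E$ be an integrable $U_i$-module, and let $Y$ be a $U_i$-module with $f$ injective and $e$ locally nilpotent. Then $C_i(E\otimes Y)=E\otimes C_i(Y)$.
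\end{lem}

\begin{proof}
This is well known (cf.\ \cite{E}). We may assume $\dim E<\infty$ and filter $E$ by degree. Then $f$ is bijective on $E\otimes D_i(Y)$ and locally nilpotent modulo $E\otimes Y$. Likewise $e$ is locally nilpotent on $E\otimes C_i(Y)$ and injective on $E\otimes(D_i(Y)/C_i(Y))$.
\end{proof}

\subsection{}\label{crystal}
A crystal basis of an integrable $U_i$-module is understood as in \cite{K1}, with operators $\tilde e,\tilde f$. Its lattice $L$ is the direct sum of the $f^{(k)}(L_m\cap\Ker e)$, $0\le k\le m$. By the tensor product theorem \cite[Theorem 1]{K1}, a tensor product of crystal bases is a crystal basis. The rule given there shows that $\tilde f(b_1\otimes b_2)=0$ implies $\tilde fb_2=0$.

The operators $e_j',e_j''$ on $U^-$ are defined by
\begin{equation}\label{comm}
[e_j,x]=\frac{t_je_j''(x)-t_j^{-1}e_j'(x)}{q_j-q_j^{-1}} .
\end{equation}
They are twisted derivations, $e_j'$ and $e_j''$ commute up to a power of $q$, and $\bigcap_j\Ker e_j'=\kk$. Kashiwara's algebra $\Bq$ is generated by the $e'_j$ and the $f_j$, subject to $e_j'f_k=q_j^{-a_{jk}}f_ke_j'+\delta_{jk}$ and the Serre relations for both families.

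Suppose each vector of a $\Bq$-module $M$ is killed by all sufficiently long products of the $e_j'$. Then $M$ is a direct sum of copies of $U^-$ (see \cite{K1,N}). For $y\in\Ker e'_j$ one sets $\tilde f_jf_j^{(k)}y=f_j^{(k+1)}y$ and $\tilde e_jf_j^{(k)}y=f_j^{(k-1)}y$, where $f_j^{(-1)}=0$. A crystal basis of $M$ consists of an $\A$-lattice $L$ stable under these operators and a $\mathbb Q$-basis $B$ of $L/qL$, such that $\tilde f_jB\subseteq B$, $\tilde e_jB\subseteq B\cup\{0\}$, and $\tilde f_j\tilde e_jb=b$ whenever $\tilde e_jb\ne0$.

The module $U^-$ has the crystal basis $(L(\infty),B(\infty))$ generated by $1$. It is stable under the antiautomorphism $*$ that fixes the $f_j$ \cite{K1}, \cite[Theorem 2.1.1]{K2}. The map $x\mapsto xu_\lambda$ carries $L(\infty)$ onto the crystal lattice of $V(\lambda)$. It also carries the elements of $B(\infty)$ with nonzero image bijectively onto the crystal of $V(\lambda)$ \cite[Theorem 5]{K1}.

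\section{Modules with Verma Flags and Their Frames}

\subsection{}\label{frames}
A \emph{frame} of a $U$-module $M$ is a finite-dimensional graded subspace $V$ such that $U^-\otimes V\to M$ is bijective. Let $\F$ be the category of modules that have a frame. These are the modules with a finite Verma flag, and $\F$ is closed under direct summands. For $M\in\F$, Nakayama's lemma and a comparison of characters show that the frames are the graded complements of $\sum_jf_jM$.

A \emph{$\Bq$-structure} on a $U$-module is an action of $\Bq$ as in \ref{crystal} in which each $f_j$ acts as it does in $U$ and each $e'_j$ has weight $\alpha_j$. No other compatibility is assumed. For $M\in\F$ these structures correspond to frames, by $V=\bigcap_j\Ker e_j'$. A \emph{crystal basis of $M$} is a crystal basis for one of them.

If $M\in\F$ and $C_i(M)$ has a $\Bq$-structure, then $C_i(M)$ is free over $U^-$. Its rank is finite, because its localization $D_i(M)$ is finitely generated. So $C_i(M)$ has a crystal basis if and only if it lies in $\F$.

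Given a crystal lattice $L$, we call a subset of $M$ \emph{bounded} if it lies in $q^{-c}L$ for some $c$.

\begin{prop}
Let $(L,B)$ be a crystal basis of $M\in\F$ with frame $V$, and put $\Lambda=L\cap V$.
\begin{enumerate}
\item[(i)] There is a basis $\{v_a\}$ of $\Lambda$ with $L=\bigoplus_aL(\infty)v_a$ and $B=\bigsqcup_aB(\infty)v_a$.
\item[(ii)] For $y\in M$, the set $\{f_j^{(k)}y\mid k\ge0\}$ is bounded if and only if $e'_jy=0$.
\item[(iii)] If $(L',B')$ is another crystal basis and $L\subseteq L'$, then its frame is also $V$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Put $L_0=L(\infty)\Lambda\subseteq L$. Each element of $B(\infty)$ other than $1$ survives some $\tilde e_j$. So the joint kernel of the $\tilde e_j$ on $L_0/qL_0$ is $\Lambda/q\Lambda$.

We show $L=L_0$ by descending induction on the weight. Write a weight vector of $L$ as $v+y$, with $v\in V$ and $y\in\sum_jf_jM$. By induction all $\tilde e_jy$ lie in $L_0$. If $y\notin L_0$, some $q^cy$ with $c>0$ has a nonzero class in $L_0/qL_0$. This class lies in the joint kernel but not in $\Lambda/q\Lambda$, which is impossible. Hence $y\in L_0$ and $v\in\Lambda$.

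Every element of $B$ is obtained from $B\cap(\Lambda/q\Lambda)$ by applying operators $\tilde f_j$. So that set is a basis of $\Lambda/q\Lambda$, and we lift it to $\Lambda$.

(ii) Use $L=\bigoplus_lf_j^{(l)}(L\cap\Ker e_j')$ and \eqref{binom}.

(iii) By (ii), $V$ is contained in the frame of $L'$. All frames have the same dimension.
\end{proof}

Conversely, any basis $\{v_a\}$ of any frame gives a crystal basis by the formulas in (i). We say that it \emph{generates} this crystal basis.

\subsection{}\label{R}
From here to the end of Section 3 we fix $i$. Let
\[
R=\Ker e_i''=(\Ker e_i')^*\subseteq U^- .
\]
This is a subalgebra (cf.\ \cite[38.1]{L}), and it contains $f_j$ for $j\ne i$. We have $R=\kk\oplus R_+$, where no weight of $R_+$ lies in $\mathbb Z\alpha_i$. Put $L_R=L(\infty)\cap R$ and $B_R=B(\infty)\cap(L_R/qL_R)$. Applying $*$ to the decomposition into $i$-strings gives
\begin{equation}\label{dec}
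U^-=\bigoplus_{k\ge0}Rf^{(k)},\qquad L(\infty)=\bigoplus_{k\ge0}L_Rf^{(k)},\qquad B(\infty)=\bigsqcup_{k\ge0}B_Rf^{(k)} .
\end{equation}
For $x\in R$ of degree $m$, the following elements lie in $R$:
\[
\hat f(x)=fx-q_i^mxf,\qquad \hat e(x)=\frac{q_i^{-m-2}}{q_i^{-1}-q_i}\,e_i'(x).
\]

\begin{lem}
The operators $\hat e,\hat f$ make $R$ an integrable $U_i$-module with crystal basis $(L_R,B_R)$. The multiplication $R\otimes R\to R$ is $U_i$-linear, and so is the action $R\otimes Y\to Y$ on any $U$-module $Y$.
\end{lem}

\begin{proof}
By \eqref{comm}, the identities
\begin{equation}\label{leib}
ex=\hat e(x)t^{-1}+xe,\qquad fx=\hat f(x)+q_i^mxf
\end{equation}
hold in $U$. Let $\lambda$ be dominant with $\lambda(h_i)=0$. Then the map $R\to V(\lambda)$, $x\mapsto xu_\lambda$, intertwines $\hat e,\hat f$ with $e,f$. It is bijective in the weights $-\sum c_j\alpha_j$ with $c_j\le\lambda(h_j)$ for all $j\ne i$. In these weights it identifies $(L_R,B_R)$ with the crystal basis of $V(\lambda)$, by \eqref{dec} and \ref{crystal}. Taking the $\lambda(h_j)$, $j\neq i$, large proves the first claim. The claim about $Y$ is \eqref{leib}, and the case $Y=V(\lambda)$ gives the claim about $R\otimes R$.
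\end{proof}

\subsection{}\label{H}
For a $U$-module $Y$, the lemma shows that $H(Y)=Y/R_+Y$ is a $U_i$-module. For an $\A$-submodule $\Gamma$ of $Y$ we write $\langle\Gamma\rangle=\sum_{k\ge0}f^{(k)}\Gamma$. Let $M,L,V,\Lambda$ be as in Proposition \ref{frames} and put $S=\kk[f]V$. By \eqref{dec}, multiplication gives
\begin{equation}\label{MRS}
M=R\otimes S,\qquad D_i(M)=R\otimes\kk[f^{\pm1}]V,\qquad L=L_R\otimes\langle\Lambda\rangle .
\end{equation}
In particular $H(M)\cong S$ as graded $\kk[f]$-modules. The subspace $S$ need not be stable under $e$.

\subsection{}\label{rigid}
The next proposition recognizes $S$ from the lattice.

\begin{prop}
If $y\in M$ and the set $L_Rf^ky$ is bounded for each $k\ge0$, then $y\in S$.
\end{prop}

\begin{proof}
Let $R^b$ be the set of $u\in R$ such that $L_Ru$ is bounded in $U^-$. It is a graded subspace. By \eqref{MRS}, the hypothesis says that $f^ky\in R^b\otimes S$ for all $k$.

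On $R\otimes S$ the element $f$ acts as $\hat f\otimes1+t\otimes f$. The two summands commute up to a power of $q$, and the second preserves $R^b\otimes S$. Induction on $k$ therefore gives $(\hat f^k\otimes1)y\in R^b\otimes S$ for all $k$.

Suppose $y\notin S$. Since $\hat f$ is locally nilpotent, we obtain a nonzero weight vector $u\in R^b\cap R_+$ with $\hat fu=0$. It is the lowest vector of an irreducible $U_i$-submodule $Z\subseteq R_+$. Let $(L_Z,B_Z)$ be the crystal basis of $Z$ generated by $u$ under $\tilde e$. By \ref{crystal}, every string of $B_R\otimes B_Z$ ends at an element of the form $b\otimes u$. Nakayama's lemma, applied in each weight, gives
\[
L_R\otimes L_Z=\sum_{k\ge0}\tilde e^k(L_R\otimes u).
\]
Multiplication $R\otimes Z\to R$ is $U_i$-linear, so it commutes with $\tilde e$. Since $L_Ru$ is bounded and $\tilde eL_R\subseteq L_R$, the set $L_RL_Z$ is bounded.

Thus the highest vector $u'$ of $Z$ lies in $R^b$. For $j\ne i$ all $f_j^{(k)}$ lie in $L_R$, so $e_j'u'=0$ by Proposition \ref{frames}(ii). Also $e_i'u'=0$, because $\hat eu'=0$. Hence $u'\in\kk$, which contradicts $0\neq u'\in R_+$.
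\end{proof}

\section{Completions of Crystal Bases of Modules in the Category $\F$}

In this section $M\in\F$, $N=C_i(M)$, and $\pi:N\to N/M$ is the projection.

\subsection{}\label{def}
\begin{defn}
Let $(L,B)$ be a crystal basis of $M$. A crystal basis $(\w L,\w B)$ of $N$ is an \emph{$i$-precompletion} of $(L,B)$ if:
\begin{enumerate}
\item[(C1)] $\w L\cap M\subseteq L$;
\item[(C2)] the nonzero images of the elements of $\w B$ in $\pi\w L/q\pi\w L$ are distinct, and together with $\pi\w L$ they form a crystal basis of the integrable $U_i$-module $N/M$.
\end{enumerate}
It is an \emph{$i$-completion} if moreover $\w L$ is not properly contained in the lattice of another $i$-precompletion.
\end{defn}

Conditions (C1) and (C2) correspond to conditions (ii), (iii) of \cite[Definition 3.4]{J2} and condition (2) of \cite[Definition 3.5]{J2}. Maximality replaces the remaining condition there, namely that $L\cap\Ker e\subseteq\w L$ and that $\w L$ is not properly contained in $L$.

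\begin{rem}
There are two reasons for this replacement.

(i) In higher rank the old condition can contradict (C1). Let $\g=\mathfrak{sl}_3$, $i=1$, $N=M(0)=U^-v$, $M=U^-f_1v$ and $L=L(\infty)f_1v$. Then (C1) forces $\w L\subseteq L(\infty)v$. The element $x=f_1f_2^{(4)}+f_2^{(4)}f_1$ lies in $L(\infty)$, and
\[
e_1xf_1v=([2]+[-2])f_2^{(4)}f_1v=0 .
\]
But $xf_1=\hat f(f_2^{(4)})f_1+(1+q^4)[2]f_2^{(4)}f_1^{(2)}$ is not in $L(\infty)$, by \eqref{dec}.

(ii) In rank one the old condition does not always single out a lattice. Let $M=T(0)\oplus M(-3)$, with crystal basis generated by $v,z$ and $f^{(2)}w$, where $w$ is a highest weight vector of $M(1)$. For every $c\ge0$, the crystal basis generated by $v,q^cz,w$ satisfies all the conditions of \cite{J2}. So the uniqueness assertion of \cite[Theorem 3.6]{J2} needs a stronger normalization. Maximality selects $c=0$, which is the completion constructed there.
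\end{rem}

\subsection{}\label{main}
We can now state the main result.

\begin{thm}
Let $(L,B)$ be a crystal basis of $M\in\F$, with frame $V$ and $\Lambda=L\cap V$.
\begin{enumerate}
\item[(i)] If a crystal basis of $C_i(M)$ satisfies {\rm(C1)}, its frame lies in $\kk[f^{-1}]V$.
\item[(ii)] Every frame $\w V$ of $C_i(M)$ contained in $\kk[f^{-1}]V$ is the frame of an $i$-completion of $(L,B)$. The lattice $\w L$ of this completion is unique, and it contains the lattice of every $i$-precompletion with frame $\w V$. Explicitly, $\w L=L(\infty)\w\Lambda$, where by descending recursion on the degree
\begin{equation}\label{formula}
\w\Lambda_m=\bigl\{w\in\w V_m\bigm| f^{(r)}w\in\langle\Lambda\rangle+q\langle\w\Lambda_{>m}\rangle\ \text{ for all } r\ge\max(0,m+1)\bigr\}.
\end{equation}
\item[(iii)] $(L,B)$ has an $i$-completion if and only if $C_i(M)$ is generated over $U^-$ by $C_i(M)\cap\kk[f^{\pm1}]V$.
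\end{enumerate}
\end{thm}

The proof occupies \ref{reduce}--\ref{proof}.

\subsection{}\label{reduce}
Let $\w V\subseteq\kk[f^{\pm1}]V$ be a frame of $N$, and put $\w S=\kk[f]\w V$. By \eqref{MRS} we have $S\subseteq\w S$. The quotient $\ov S=\w S/S$ is finite-dimensional, and $N/M=R\otimes\ov S$.

Let $(\w L,\w B)$ be generated by a basis $\{w_a\}$ of a lattice $\w\Lambda$ in $\w V$. Put $\cL=\langle\Lambda\rangle$ and $\w\cL=\langle\w\Lambda\rangle$.

\begin{lem}
The space $\ov S$ is a $U_i$-submodule of $N/M$. The pair $(\w L,\w B)$ is an $i$-precompletion if and only if the following two conditions hold:
\begin{enumerate}
\item[(S1)] $\w\cL\cap S\subseteq\cL$;
\item[(S2)] the nonzero classes of the $\pi(f^{(k)}w_a)$ modulo $q\pi\w\cL$ are distinct, and together with $\pi\w\cL$ they form a crystal basis of $\ov S$.
\end{enumerate}
\end{lem}

\begin{proof}
As a graded $\kk[f]$-module, $\ov S$ is isomorphic to the integrable $U_i$-module $H(N/M)$. So it is generated over $\kk[f]$ by vectors $x$ of degrees $m\ge0$ with $f^{m+1}x=0$. Since $N/M$ is integrable, these vectors are killed by $e$. Hence $\ov S$ is a submodule.

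By Lemma \ref{R}, $N/M=R\otimes\ov S$ is now a tensor product of $U_i$-modules. We have $L=L_R\otimes\cL$, $\w L=L_R\otimes\w\cL$ and $\w B=B_R\otimes\{f^{(k)}w_a\}$. As $L_R$ is free over $\A$, (C1) is equivalent to (S1). The tensor product theorem shows that (S2) implies (C2). For the converse, restrict to the direct summand $1\otimes\ov S$.
\end{proof}

\subsection{}\label{rankone}
Keep this notation, and write $\w\cL^{>m}=\langle\w\Lambda_{>m}\rangle$. Let $\ov S^{>m}$ be the sum of the irreducible submodules of $\ov S$ with highest degree greater than $m$. It is generated over $\kk[f]$ by $\ov S_{>m}$, and it contains every vector of degree less than $-m$. For $m<0$ it is all of $\ov S$. Hence
\begin{equation}\label{top}
\pi(f^{(r)}\w V_m)\subseteq\ov S^{>m}=\pi(\kk[f]\w V_{>m})\qquad\text{for }r\ge\max(0,m+1).
\end{equation}

\begin{prop}
The lattice $\w\Lambda$ has a basis for which {\rm(S1)} and {\rm(S2)} hold if and only if
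\begin{equation}\label{star}
f^{(r)}\w\Lambda_m\subseteq\cL+q\w\cL^{>m}\qquad\text{for all }m\in\mathbb Z\text{ and }r\ge\max(0,m+1).
\end{equation}
\end{prop}

\begin{proof}
Assume (S1) and (S2), and put $\cL'=\pi\w\cL$. We prove \eqref{star} together with
\begin{equation}\label{filt}
\pi\w\cL^{>m}=\cL'\cap\ov S^{>m}
\end{equation}
by descending induction on $m$. Both sides of \eqref{filt} vanish for large $m$. Suppose it holds for $m$.

Let $w_a$ have degree $m$, and let $r\ge\max(0,m+1)$. By \eqref{top} and \eqref{filt}, the class of $\pi(f^{(r)}w_a)$ is a linear combination of classes of vectors $\pi(f^{(k)}w_b)$ with $w_b$ of degree greater than $m$. By (S2) this class must be zero. So
\[
\pi(f^{(r)}w_a)\in q\cL'\cap\ov S^{>m}=q\pi\w\cL^{>m},
\]
and (S1) gives \eqref{star} for $m$.

Next let $x\in\cL'_m\cap\Ker e$. Write $x=\pi(w+y)$ with $w\in\w\Lambda_m$ and $y\in\w\cL^{>m}$. For all $k$, the vector $f^{(k)}x-\pi(f^{(k)}w)$ lies in $\cL'\cap\ov S^{>m}=\pi\w\cL^{>m}$. By the description of crystal lattices in \ref{crystal}, this gives \eqref{filt} for $m-1$.

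\smallskip
Conversely, assume \eqref{star}. For $w\in\w V_m$ write $\pi w=\sum_{k\ge0}f^{(k)}x_k(w)$, where $x_k(w)\in\Ker e$ has degree $m+2k$, and $x_k(w)=0$ if $m+k<0$. Then
\begin{equation}\label{expand}
\pi(f^{(r)}w)=\sum_{k\ge\max(0,\,r-m)}\qb{r+k}{k}_if^{(r+k)}x_k(w).
\end{equation}
Since $\w V$ maps onto $\ov S/f\ov S$, the set $X_m=x_0(\w\Lambda_m)$ is a lattice in $\ov S_m\cap\Ker e$. So $\ov\cL=\sum_m\langle X_m\rangle$ is a crystal lattice of $\ov S$. Put $\ov\cL^{>m}=\ov\cL\cap\ov S^{>m}$. We prove by descending induction that
\begin{equation}\label{ind}
\pi\w\cL^{>m}=\ov\cL^{>m}\qquad\text{and}\qquad\w\cL^{>m}\cap S\subseteq\cL .
\end{equation}
Suppose this holds for $m$ and all larger integers.

\emph{Step 1.} Let $w\in\w\Lambda_m$ and $k\ge\max(1,-m)$. Take $r=m+k$ in \eqref{star} and \eqref{expand}. By \eqref{binom},
\begin{equation}\label{est}
x_k(w)\in q\,q_i^{k(m+k)}X_{m+2k}.
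\end{equation}
The same estimate holds in all larger degrees. Every term of \eqref{expand} has $r\le m+k$, so
\begin{equation}\label{cong}
\pi(f^{(r)}w)\equiv f^{(r)}x_0(w)\pmod{q\ov\cL^{>m}}\qquad\text{for all }r\ge0 .
\end{equation}
This proves the first half of \eqref{ind} for $m-1$.

\emph{Step 2.} For the second half, suppose $f^{(r)}w+y\in S$, with $w\in\w\Lambda_m$ and $y\in\w\cL^{>m}$. By \eqref{ind} it suffices to show that $f^{(r)}w\in\cL+\w\cL^{>m}$. If $r>m$, this follows from \eqref{star}. So let $0\le r\le m$. Then \eqref{cong} gives $f^{(r)}x_0(w)\in\ov S^{>m}$, whence $x_0(w)=0$. Set
\[
G=\sum_{k\ge1}q_i^{k(m+1)}f^{(k)}\w\Lambda_{m+2k},\qquad \ov G=\sum_{k\ge1}q_i^{k(m+1)}f^{(k)}X_{m+2k}.
\]
By \eqref{est}, $\pi w\in\ov G$.

We claim that $\pi G=\ov G$. For $u\in\w\Lambda_{m+2k}$, expand $\pi(q_i^{k(m+1)}f^{(k)}u)$ by \eqref{expand}. By \eqref{est}, the term containing $x_l(u)$, $l\ge1$, lies in $q\,q_i^cf^{(k+l)}X_{m+2k+2l}$, where
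\[
c=k(m+1)-kl+l(m+2k+l)\ge(k+l)(m+1).
\]
So this term lies in $q\ov G$. The terms with $l=0$ span $\ov G$, and Nakayama's lemma proves the claim.

Choose $g\in G$ with $s=w-g\in S$. By \eqref{binom}, $f^{(p)}g\in\w\cL^{>m}$ for $p\le m+1$. Hence, by \eqref{star} and \eqref{ind},
\[
f^{(m+1)}s\in(\cL+\w\cL^{>m})\cap S=\cL .
\]
Write $s=\sum_kf^{(k)}v_k$ with $v_k\in V$. Then $v_k\in q_i^{k(m+1)}\Lambda$, so $f^{(r)}s\in\cL$. Therefore $f^{(r)}w=f^{(r)}s+f^{(r)}g$ lies in $\cL+\w\cL^{>m}$. This completes the induction.

For $m\ll0$, \eqref{ind} gives (S1) and $\pi\w\cL=\ov\cL$. In each $\w\Lambda_m$ choose a basis of the kernel of $x_0$, together with a lift of a basis of $X_m$. By \eqref{cong}, the resulting basis of $\w\Lambda$ satisfies (S2).
\end{proof}

\subsection{}\label{proof}
We now combine these results.

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $\w L$ satisfy (C1), and let $w\in\w L$ belong to its frame. Choose $p$ with $f^pw\in M$. For $r\ge p$ we have $L_Rf^{(r)}w\subseteq\w L\cap M\subseteq L$. By Proposition \ref{rigid}, $f^pw\in S$. So $w=\sum_{k\in\mathbb Z}f^kv_k$ with $v_k\in V$. Since $f^{(r)}w\in L$ for all large $r$, \eqref{binom} forces $v_k=0$ for $k>0$.

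(ii) Define $\w\Lambda$ by \eqref{formula}. Each $\w\Lambda_m$ is a graded $\A$-module. It is finitely generated, because a single $f^{(r)}$ embeds it in a finitely generated module.

We show by descending induction that $\w\Lambda_m$ spans $\w V_m$. Let $w=\sum_{k\ge0}f^{-k}v_k\in\w V_m$, scaled so that all $v_k\in\Lambda$. For large $r$,
\[
f^{(r)}w=\sum_k\frac{[r-k]_i!}{[r]_i!}f^{(r-k)}v_k\in\cL .
\]
For each of the finitely many other $r$ in \eqref{formula}, the vector $f^{(r)}w$ lies in $S+\kk[f]\w V_{>m}$ by \eqref{top}. By induction this space is spanned by $\cL+q\w\cL^{>m}$. Hence $q^cw\in\w\Lambda_m$ for large $c$.

So $\w\Lambda$ is a lattice satisfying \eqref{star}. By descending induction it contains every other such lattice. By \ref{reduce} and \ref{rankone}, $L(\infty)\w\Lambda$ is the greatest lattice of an $i$-precompletion with frame $\w V$. By Proposition \ref{frames}(iii), it is maximal among the lattices of all $i$-precompletions.

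(iii) The condition is necessary by (i). Conversely, suppose $S'=N\cap\kk[f^{\pm1}]V$ generates $N$. Then $N=R\otimes S'$, so $S'/S\cong H(N/M)$. The degrees in $S'/S$ are bounded below and have finite multiplicity. They are symmetric about $0$, because $H(N/M)$ is integrable. Thus $S'/S$ is finite-dimensional, and $S'$ is free of finite rank over $\kk[f]$.

Since $S'=fS\oplus(S'\cap\kk[f^{-1}]V)$, the subspace $fS'$ has a graded complement in $S'$ that lies in $\kk[f^{-1}]V$. This complement is a frame of $N$, and (ii) applies.
\end{proof}

\begin{cor}
\begin{enumerate}
\item[(i)] If $M$ is $i$-complete, then $L$ is the only completed lattice of $(L,B)$.
\item[(ii)] If $e_iV\subseteq\kk[f_i]V$, every crystal basis with frame $V$ has an $i$-completion. This applies for all $i$ when $M$ is induced from a finite-dimensional $U^0U^+$-module $V$. It applies to every frame when $\g=\mathfrak{sl}_2$.
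\end{enumerate}
\end{cor}

\begin{proof}
(i) We have $M\cap\kk[f^{-1}]V=V$, and \eqref{formula} gives $\w\Lambda=\Lambda$.

(ii) Here $S$ is a $U_i$-submodule. By Lemmas \ref{R} and \ref{enright},
\begin{equation}\label{induced}
C_i(M)=R\otimes C_i(S),
\end{equation}
and $C_i(S)\subseteq\kk[f^{\pm1}]V$.
\end{proof}

\subsection{}\label{standard}
Let $\{v_a\}$ and $\{w_a\}$ be bases of frames $V$ of $M$ and $\w V$ of $N$. We call them \emph{matched} if $v_a=f^{(n_a)}w_a$ for each $a$, where either $n_a=0$, or $n_a>0$ and $w_a$ has degree $n_a-1$. In that case $\w V\subseteq\kk[f^{-1}]V$. Let $\phi:V\to\w V$ be the linear bijection $v_a\mapsto w_a$.

\begin{prop}
Given matched bases, let $\Lambda$ be any lattice in $V$. The completion of $L(\infty)\Lambda$ with frame $\w V$ is given by
\[
\w\Lambda=\bigoplus_{\nu\in P}\bigl(\phi(\Lambda)\cap\w V_\nu\bigr).
\]
Moreover, the crystal basis generated by $\{w_a\}$ is an $i$-completion of the one generated by $\{v_a\}$.
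\end{prop}

\begin{proof}
Let $w\in\w V$ be a weight vector of degree $m$. For the $r$ in \eqref{formula} we have $f^{(r)}w\in S$. By (S1), $w\in\w\Lambda$ if and only if $f^{(r)}w\in\cL$ for these $r$. If $m<0$, then $\phi^{-1}(w)=w$, and the condition says $w\in\Lambda$.

If $m\ge0$, write $w=w'+w''$, where $w'$ collects the terms with $n_a=0$. Put $v''=f^{(m+1)}w''$. Then $\phi^{-1}(w)=w'+v''$, and
\[
f^{(r)}w=f^{(r)}w'+\qb{r}{m+1}_i^{-1}f^{(r-m-1)}v''\qquad(r>m).
\]
These vectors all lie in $\cL$ if and only if $w',v''\in\Lambda$, that is, $\phi^{-1}(w)\in\Lambda$.

If $\Lambda=\bigoplus\A v_a$, we get $\w\Lambda=\bigoplus\A w_a$. The nonzero $\pi w_a$ form a basis of $\ov S\cap\Ker e$, so (S2) holds.
\end{proof}

\begin{defn}
An $i$-completion of $(L,B)$ is \emph{standard} if the two crystal bases are generated by matched bases.
\end{defn}

The completions constructed in \cite[3.6, 3.7]{J2} are standard. There $n_a>0$ exactly for the generators of the summands $M(-n-2)$, $n\ge0$.

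\subsection{}\label{exist}
The next theorem determines which modules have a completable crystal basis.

\begin{thm}
For $M\in\F$ the following are equivalent:
\begin{enumerate}
\item[(a)] $C_i(M)\in\F$;
\item[(b)] some crystal basis of $M$ has an $i$-completion;
\item[(c)] some crystal basis of $M$ has a standard $i$-completion.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (c) implies (b), and (b) implies (a) by \ref{frames}. Assume (a). We construct matched bases.

The $U_i$-modules $H(M)$ and $H(N)$ are free of finite rank over $\kk[f]$. By \eqref{MRS}, $H(M)$ injects into $H(D_i(M))$, and hence into $H(N)$. The quotient $H(N)/H(M)=H(N/M)$ is integrable.

Decompose under the Casimir element of $U_i$. On $H(M)/fH(M)$ and $H(N)/fH(N)$ it acts in degree $m$ by a scalar $c_m$, and $c_m=c_{m'}$ only if $m'\in\{m,-m-2\}$. For $m\ge-1$, let $Y\subseteq Y'$ be the generalized $c_m$-eigenspaces in $H(M)\subseteq H(N)$. Both are generated over $\kk[f]$ in degrees $m$ and $-m-2$.

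If $m=-1$, then $Y=Y'$, and we take any basis of $Y_{-1}$. If $m\ge0$, then $Y'/Y$ is a sum of irreducible modules of dimension $m+1$, so $Y_{-m-2}=Y'_{-m-2}$. We then take the following three families:
\begin{enumerate}
\item[(1)] a basis of $Y_m$;
\item[(2)] vectors extending it to a basis of $Y'_m$;
\item[(3)] a basis of a complement of $f^{m+1}Y'_m$ in $Y'_{-m-2}$.
\end{enumerate}
Taken over all $m$, the chosen vectors $\ov w_a$ form a $\kk[f]$-basis of $H(N)$. Put $n_a=m+1$ in family (2), and $n_a=0$ otherwise. Then the $f^{(n_a)}\ov w_a$ form a $\kk[f]$-basis of $H(M)$.

If $n_a=0$, lift $\ov w_a$ to a weight vector $w_a\in M$. For the others, choose a graded $U_i$-submodule $Z$ of $N/M$ complementary to $R_+(N/M)$, so that $Z\cong H(N/M)$. Since $R_+N$ maps onto $R_+(N/M)$, we can lift $\ov w_a$ to a weight vector $w_a\in N$ with $\pi w_a\in Z$. Then $f^{n_a}\pi w_a=0$.

Thus $v_a=f^{(n_a)}w_a$ lies in $M$ for every $a$. Its image in $H(M)$ is $f^{(n_a)}\ov w_a$, because $H(M)\to H(N)$ is injective. So the $v_a$ map to a basis of $H(M)/fH(M)=M/\sum_jf_jM$, and they form a basis of a frame of $M$. In the same way the $w_a$ form a basis of a frame of $N$.
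\end{proof}

\begin{cor}
Let $\g$ be finite-dimensional. Let $M$ be a direct summand of a finite sum of modules $E\otimes M(\mu)$ with $\dim E<\infty$, for example a projective or tilting module in the integral category $\mathcal O$. Then for each $i$, some crystal basis of $M$ has a standard $i$-completion.
\end{cor}

\begin{proof}
Let $v$ be a highest weight vector of $M(\mu)$. By \eqref{induced},
\begin{equation}\label{vermac}
C_i(M(\mu))=U^-v',\quad\text{where } v=f_i^{(n)}v',\quad n=\max\bigl(0,-(\mu+\rho)(h_i)\bigr).
\end{equation}
This is a Verma module, since $e_iv'=0$ and the other $e_j$ commute with $f_i$. By Lemma \ref{enright}, $C_i(E\otimes M(\mu))=E\otimes U^-v'$, which has the frame $E\otimes v'$. Finally, $C_i$ is additive and $\F$ is closed under direct summands.
\end{proof}

\section{Successive Completions}

For a word $\mathbf i=(i_1,\dots,i_p)$ put $C_{\mathbf i}=C_{i_p}\cdots C_{i_1}$. To complete a crystal basis \emph{along $\mathbf i$} is to take an $i_1$-completion, then an $i_2$-completion of the result, and so on. By Theorem \ref{main}, the resulting sequences of lattices correspond bijectively to the sequences of frames $V=V_0,V_1,\dots,V_p$ of the successive modules with
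\begin{equation}\label{chain}
V_k\subseteq\kk[f_{i_k}^{-1}]V_{k-1}\qquad(1\le k\le p).
\end{equation}

\subsection{}\label{braid}
We use extremal weight modules \cite[Proposition 8.2.2]{K3}. For each $\xi\in P$ there is an integrable module $V(\xi)$ with a global basis containing an extremal vector $u_\xi$ of weight $\xi$. If $u$ is extremal of weight $\eta$ and $n=-\eta(h_j)\ge0$, then $f_ju=0$ and $e_j^{(n)}u$ is extremal of weight $s_j\eta$. If $u$ is also a global basis element, then so is $e_j^{(n)}u=\tilde e_j^nu$, since it is integral and bar-invariant.

\begin{thm}
Let $(L,B)$ be a crystal basis of $M\in\F$. Let $(L',B')$ and $(L'',B'')$ be obtained from it by standard completions along words $\mathbf i$ and $\mathbf j$. Suppose that an isomorphism $\Phi:C_{\mathbf i}(M)\to C_{\mathbf j}(M)$ is the identity on $M$ and carries the frame of $L'$ to the frame of $L''$. Then $\Phi$ carries $(L',B')$ to $(L'',B'')$.
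\end{thm}

The case of interest is Deodhar's isomorphism for two reduced words of one element of $W$. The matched bases may be chosen afresh at each step.

\begin{proof}
Let $V,V'$ be the frames of $L,L'$. Let $\phi:V\to V'$ be the composite of the maps of \ref{standard} along $\mathbf i$. It takes a basis generating $(L,B)$ to a basis generating $(L',B')$. So it suffices to express $\phi$ in terms of the inclusion $V\subseteq C_{\mathbf i}(M)=U^-\otimes V'$ alone.

Let $v\in V$ have weight $\mu$, and put $\xi=\mu+\rho$. Consider one step, with index $j$, and let $n=-\xi(h_j)$. If $n\le0$, this step fixes $v$. If $n>0$, then $v=w'+f_j^{(n)}w''$ and $v$ is sent to $w'+w''$. Here $w'$ and $w''$ lie in the new frame and have weights $\xi-\rho$ and $s_j\xi-\rho$. By iteration,
\[
v=\sum_\gamma\theta_\gamma w_\gamma,\qquad \phi(v)=\sum_\gamma w_\gamma,\qquad w_\gamma\in V',
\]
where each $\theta_\gamma$ has the form $f_{j_1}^{(n_1)}\cdots f_{j_l}^{(n_l)}$ with $l\ge0$ and $n_k=-(s_{j_{k-1}}\cdots s_{j_1}\xi)(h_{j_k})>0$.

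Let $\tau:U^-\to U^+$ be the anti-isomorphism with $\tau(f_j)=e_j$. For $x\in U^-$, let $\chi_\mu(x)$ be the sum of the coordinates of $\tau(x)u_\xi$ in the global basis of $V(\xi)$. Each vector $\tau(\theta_\gamma)u_\xi=e_{j_l}^{(n_l)}\cdots e_{j_1}^{(n_1)}u_\xi$ belongs to that basis, so $\chi_\mu(\theta_\gamma)=1$. Hence $\phi(v)=(\chi_\mu\otimes1)(v)$, which does not involve the word.
\end{proof}

\subsection{}\label{verma}
For Verma modules no hypothesis is needed.

\begin{thm}
Let $\mu\in P$. Every crystal basis of $M(\mu)$ can be completed along every word $\mathbf i$. The resulting lattice $L_{\mathbf i}$ is unique, and standard completions give a unique crystal basis $(L_{\mathbf i},B_{\mathbf i})$. If $\mathbf i,\mathbf j$ are reduced words of the same element of $W$, there is an isomorphism $C_{\mathbf i}(M(\mu))\to C_{\mathbf j}(M(\mu))$ which is the identity on $M(\mu)$ and carries $(L_{\mathbf i},B_{\mathbf i})$ to $(L_{\mathbf j},B_{\mathbf j})$.
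\end{thm}

\begin{proof}
A Verma module has only one frame, and the vectors $v,v'$ in \eqref{vermac} are matched. This gives existence and uniqueness. Suppose $v$ generates the given crystal basis. Then $(L_{\mathbf i},B_{\mathbf i})$ is generated by a highest weight vector $v_{\mathbf i}$ with
\[
v=\theta_{\mathbf i}v_{\mathbf i},\qquad\theta_{\mathbf i}=f_{i_1}^{(n_1)}\cdots f_{i_p}^{(n_p)},
\]
the exponents being given successively by \eqref{vermac}. It suffices to prove $\theta_{\mathbf i}=\theta_{\mathbf j}$, for then $v_{\mathbf i}\mapsto v_{\mathbf j}$ is the required isomorphism.

As $\mu$ is arbitrary, we may assume $\mathbf i=(i,j,i,\dots)$ and $\mathbf j=(j,i,j,\dots)$, of length $d$ equal to the order of $s_is_j$. Put $\xi=\mu+\rho$. If $\xi(h_i)$ and $\xi(h_j)$ are both negative, all exponents are positive, and $\theta_{\mathbf i}=\theta_{\mathbf j}$ is the quantum Verma identity \cite[Proposition 39.3.7]{L}.

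Otherwise we may assume $\xi(h_j)\ge0$. Then the first exponent of $\theta_{\mathbf j}$ is zero. Along $\mathbf i$, once an exponent is zero, all later ones are. Each positive exponent lowers by one the number of positive coroots of the rank two subsystem on which the shifted weight is negative. This number starts below $d$, so the last exponent of $\theta_{\mathbf i}$ is zero. The remaining factors of the two monomials coincide.
\end{proof}

\subsection{}\label{tensor}
Let $\g$ be finite-dimensional, and let $E$ be a finite-dimensional module with crystal basis $(L_E,B_E)$. In the notation of \ref{verma}, $C_{\mathbf i}(E\otimes M(\mu))=E\otimes U^-v_{\mathbf i}$.

\begin{thm}
\begin{enumerate}
\item[(i)] Every crystal basis of $E\otimes M(\mu)$ with frame $E\otimes v$ can be completed along every word.
\item[(ii)] The pair $(L_E\otimes L_{\mathbf i},B_E\otimes B_{\mathbf i})$ is a crystal basis of $C_{\mathbf i}(E\otimes M(\mu))$. Appending a letter $i$ to $\mathbf i$ replaces it by an $i$-precompletion. For reduced $\mathbf i$ it depends only on the corresponding element of $W$.
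\end{enumerate}
\end{thm}

\begin{proof}
(i) We check \eqref{chain} for the frames $E\otimes v$ and $E\otimes v'$, with $v'$ as in \eqref{vermac}. Expand the inverse of $t\otimes f+f\otimes1$ as a finite geometric series. It preserves $E\otimes\kk[f^{-1}]v$, and $f^{-k}(x\otimes v)$ is a nonzero multiple of $x\otimes f^{-k}v$ plus terms whose first factor has lower degree than $x$. Induction on that degree gives $\kk[f^{-1}](E\otimes v)=E\otimes\kk[f^{-1}]v$, which contains $E\otimes v'$.

(ii) On $E\otimes U^-$ put
\[
e_j'=(q_j^{-1}-q_j)t_je_j\otimes1+t_j\otimes e_j'.
\]
This construction goes back to \cite{K1} and is applied to crystal bases in \cite{JKU}. We include the argument that it gives a crystal basis.

Let all $\lambda(h_j)$ tend to infinity. Any finite set of weight spaces of $E\otimes U^-$ is eventually identified with weight spaces of $E\otimes V(\lambda)$, compatibly with the $f_j$, the lattices and the bases. By \eqref{comm}, the operator $a_j=(q_j^{-1}-q_j)t_je_j$ on $E\otimes V(\lambda)$ tends $q$-adically to $e_j'$. The $a_j$ satisfy the Serre relations and $a_jf_k=q_j^{-a_{jk}}f_ka_j+\delta_{jk}(1-t_j^2)$. So the $e_j'$ define a $\Bq$-structure.

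Since $e_j'f_j$ is invertible on each weight space, the projections $f_j(a_jf_j)^{-1}a_j$ tend to $f_j(e_j'f_j)^{-1}e_j'$. Hence the Kashiwara operators converge as well, and the first claim follows from the tensor product theorem.

Condition (C1) is preserved by tensoring with $L_E$, and (C2) is preserved by the tensor product theorem. The last claim follows from Theorem \ref{verma}.
\end{proof}

We do not claim that the precompletions in (ii) are maximal, nor that the completions in (i) are independent of the reduced word.

\section{Counterexamples in Rank Two}

Let $\g=\mathfrak{sl}_3$, and write a weight $\mu$ as $(\mu(h_1),\mu(h_2))$. Let $T_j(\mu)$ be the module induced from the two-dimensional $U^0U^+$-module with basis $v,z$ of weights $\mu,\mu-\alpha_j$, in which $e_jz=v$.

\subsection{}\label{ex1}
The condition in Theorem \ref{exist} is not automatic.

\begin{prop}
There is an extension $M$ of $M(-3,0)$ by $M(0,0)$ with $C_1(M)\notin\F$. No crystal basis of $M$ has a $1$-precompletion.
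\end{prop}

\begin{proof}
Induce Enright's module $T(1)$, with highest weight $-\alpha_2$, from the parabolic subalgebra attached to $\alpha_1$. Let $M$ be its pushout along $M(-\alpha_2)\subseteq M(0,0)$. Then $M=U^-v\oplus U^-z$, where $v$ is a highest weight vector of weight $0$, the weight of $z$ is $-2\alpha_1-\alpha_2=(-3,0)$, and $e_1z=f_1f_2v$.

By the relation $f_2f_1f_2=f_1f_2^{(2)}+f_2^{(2)}f_1$, the vector
\[
y=f_2z-f_1^{(2)}f_2^{(2)}v+f_2^{(2)}f_1^{(2)}v
\]
is killed by $e_1$. It has degree $-2$ and does not lie in $f_1M$. Hence $e_1f_1^{-1}y=0$, and $C_1(M)\ne M$.

Suppose $C_1(M)\in\F$. By Theorem \ref{exist} there are matched bases, and some $n_a$ is positive. So a frame of $M$ contains a vector $z'=f_1^{(2)}w$ of weight $(-3,0)$, and $C_1(M)=U^-v\oplus U^-w$. The weight $\alpha_1-\alpha_2$ does not occur in this module. Thus $e_1w=0$, and so $e_1z'=0$.

On the other hand, $z'=az+bf_1^2f_2v+cf_2f_1^2v$ with $a\ne0$. This gives $e_1z'=af_1f_2v-[2]cf_2f_1v\ne0$, a contradiction.
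\end{proof}

\subsection{}\label{ex2}
Iteration can fail even when all the modules involved lie in $\F$.

\begin{prop}
The module $T=T_2(-3,0)$ is a tilting module, and $C_{\mathbf i}(T)\in\F$ for every word $\mathbf i$. No crystal basis of $T$ can be completed along $(1,2)$. This remains true if only {\rm(C1)} is required at each step.
\end{prop}

\begin{proof}
Let $E$ be the module with weights $(1,0),(-1,1),(0,-1)$. Decomposition by central characters gives $E\otimes M(-2,-1)=M(-\rho)\oplus T$. As $M(-2,-1)$ is irreducible, $T$ is tilting. Each $C_{\mathbf i}(T)$ is a summand of $E\otimes C_{\mathbf i}(M(-2,-1))$, so it lies in $\F$. By \eqref{vermac},
\[
M(-\rho)\oplus C_1(T)=E\otimes M(0,-2),\qquad M(-\rho)\oplus C_2C_1(T)=E\otimes M(-1,0).
\]
So the frames of $T$, $C_1(T)$ and $C_2C_1(T)$ have the respective weights
\[
\{(-3,0),(-2,-2)\},\qquad\{(1,-2),(0,-3)\},\qquad\{(0,0),(-2,1)\}.
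\]

Suppose three crystal bases of these modules satisfy (C1) at both steps. Let $z_0,z_1,z_2$ be nonzero vectors of their frames, of the second listed weights. By Theorem \ref{main}(i), up to scalars $z_0=f_1z_1$ and $z_1=f_2^2z_2$. The weight $\alpha_2-\alpha_1$ does not occur in $C_2C_1(T)$, so $e_2z_2=0$. It follows that $e_2z_1=0$, and then that $e_2z_0=0$.

But $z_0=az+cf_2v$ with $a\ne0$, so $e_2z_0=av\ne0$.
\end{proof}

In view of Theorem \ref{tensor}, the existence of iterated completions does not pass to direct summands.

\subsection{}\label{ex3}
Finally, Theorem \ref{braid} does not extend to arbitrary completions.

\begin{prop}
There is a crystal basis of a module in $\F$ with completions along $(1,2,1)$ and $(2,1,2)$ that end with the same frame and different lattices.
\end{prop}

\begin{proof}
The module $Y=T_1(0,0)=U^-v\oplus U^-z$ is complete for $i=1,2$, by \eqref{induced}. Let $x,y$ be highest weight vectors of two copies of $M(0,0)$, and put
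\[
M=Y\oplus U^-f_1x\oplus U^-f_2^{(2)}f_1y\ \subseteq\ N=Y\oplus U^-x\oplus U^-y .
\]
Both words complete $M$ to $N$. Put $u=f_1y+z$, and start from
\[
\Lambda=\A\{v,\ z,\ q^{-1}(f_1x-z),\ q^{-1}f_2^{(2)}u\}.
\]
We list the successive lattices $\w\Lambda$, each of which spans the frame chosen at that step. Consecutive frames have matched bases, in which $f_1x$, $f_1y$ or $f_2^{(2)}u$ is replaced by $x$, $y$ or $u$. So Proposition \ref{standard} applies.

Along $(1,2,1)$ we obtain
\[
\A\{v,z,x,q^{-1}f_2^{(2)}u\},\qquad \A\{v,z,x,q^{-1}u\},\qquad \A\{v,z,x,y\}.
\]
Along $(2,1,2)$ we obtain
\[
\A\{v,z,q^{-1}(f_1x-z),q^{-1}u\},\qquad \A\{v,z,x,q^{-1}(x+y)\},
\]
and the third step changes nothing. The final frames agree, but only the second lattice contains $q^{-1}(x+y)$.
\end{proof}

\begin{thebibliography}{JKU}

\bibitem[D]{D} V. V. Deodhar, \emph{On a construction of representations and a problem of Enright}, Invent. Math. \textbf{57} (1980), 101--118.

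\bibitem[E]{E} T. J. Enright, \emph{On the fundamental series of a real semisimple Lie algebra: their irreducibility, resolutions and multiplicity formulae}, Ann. of Math. \textbf{110} (1979), 1--82.

\bibitem[J1]{J1} D. Jakeli\'c, \emph{Structure of $T$ modules and restricted duals: the classical and the quantum case}, arXiv:0802.3412.

\bibitem[J2]{J2} D. Jakeli\'c, \emph{On crystal bases and Enright's completions}, arXiv:math/0512506.

\bibitem[JKU]{JKU} I.-S. Jang, J.-H. Kwon and A. Uruno, \emph{Crystal base of the negative half of the quantum superalgebra $U_q(\mathfrak{gl}(m|n))$}, arXiv:2210.15288.

\bibitem[K1]{K1} M. Kashiwara, \emph{On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. \textbf{63} (1991), 465--516.

\bibitem[K2]{K2} M. Kashiwara, \emph{The crystal base and Littelmann's refined Demazure character formula}, Duke Math. J. \textbf{71} (1993), 839--858.

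\bibitem[K3]{K3} M. Kashiwara, \emph{Crystal bases of modified quantized enveloping algebra}, Duke Math. J. \textbf{73} (1994), 383--413.

\bibitem[KT]{KT} M. Kashiwara and T. Tanisaki, \emph{Kazhdan--Lusztig conjecture for symmetrizable Kac--Moody Lie algebras. III. Positive rational case}, arXiv:math/9812053.

\bibitem[L]{L} G. Lusztig, \emph{Introduction to Quantum Groups}, Progress in Mathematics 110, Birkh\"auser, 1993.

\bibitem[N]{N} T. Nakashima, \emph{Extremal projectors of $q$-boson algebras}, arXiv:math/0206243.

\end{thebibliography}

\end{document}
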